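\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbf E}
\def\F{\mathcal F}
\def\eps{\varepsilon}

\begin{document}
\title[Convergence rate for the derivative martingale]{Convergence rate for the derivative martingale of super-Brownian motion and branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
Let $X$ be a supercritical super-Brownian motion or branching Brownian motion on $\R$ with finite mean, and let $Z$ be the martingale limit attached to its critical travelling wave. Under the $L\log^2L$ condition, $Z$ is the limit of the derivative martingale. We determine the rate at which $Z$ is approached. With no further moment assumption, the error obeys Chover's law of the iterated logarithm and has $1$-stable fluctuations on a deterministic scale. For the derivative martingale we give necessary and sufficient conditions for each polynomial almost sure rate and, under $L\log^3L$, integral tests for the upper and lower almost sure envelopes. We also prove that the $L\log^3L$ condition in the fluctuation theorem of Maillard and Pain is necessary, as they expected.

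\bigskip
\noindent{\bf Keywords}\quad super-Brownian motion, branching Brownian motion, derivative martingale, convergence rate, integral test, stable law, travelling wave

\medskip
\noindent{\bf 2020 MR Subject Classification}\quad primary 60J68, 60J80; secondary 60F15, 60F05

\section{Introduction and Main Results}

Consider a Galton--Watson process $\{N_n\}$ with one ancestor, mean $m>1$ and $E(N_1\log^+N_1)<\infty$. Asmussen \cite{A} showed that the tail of $N_1$ decides how fast $M_n=m^{-n}N_n$ approaches its limit. For polynomial rates the result reads as follows; see \cite[Theorem II.4.1]{AH}.

\medskip
\noindent{\bf Theorem A.} Let $\gamma>0$.

(i) $M_\infty-M_n=o(n^{-\gamma})$ a.s. if and only if $E[N_1\log^+(N_1/x)]=o((\log x)^{-\gamma})$ as $x\to\infty$.

(ii) $\sum_n n^{\gamma-1}(M_\infty-M_n)$ converges a.s. if and only if $E[N_1(\log^+N_1)^{1+\gamma}]<\infty$.
\medskip

Liu, Ren and Song \cite{LRS} obtained criteria of this kind for superprocesses whose normalised mean semigroup converges uniformly. Rates for additive martingales of spatial branching processes are studied in \cite{IM,Y}. All these martingales are uniformly integrable. The derivative martingale, which determines the position of the front \cite{LS}, is not: it changes sign and its limit has infinite mean. This paper finds its almost sure rate of convergence, and also treats the branching mechanisms for which it degenerates.

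We first recall the closest earlier work. The derivative martingale has a non-trivial limit exactly under an $L\log^2L$ condition \cite{YR,KLMR}. The critical additive martingale is then of order $t^{-1/2}$ in probability \cite{AS,HRS1}, and for branching random walks Hu \cite{Hu} gave an integral test for its upper envelope. Maillard and Pain \cite{MP} proved that the derivative martingale of branching Brownian motion has $1$-stable fluctuations under an $L\log^3L$ condition, which they believed to be optimal. The counterparts for branching random walks are in \cite{BIM,HRS2}; the first of these also characterises a two-term expansion of the truncated mean of the limit. The paths that carry the martingale almost surely are described in \cite{BCF}. To our knowledge the exact almost sure rate was not known even for binary branching, and no rate was known without $L\log^2L$.

We now describe the model. The spatial motion is Brownian motion with drift $1$, and $X=\{X_t;\P_\mu\}$ is a c\`adl\`ag version of one of the following processes.

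\begin{itemize}
\item[(S)] The superprocess with branching mechanism
\[
\psi(u)=-\tfrac12u+\tfrac12\alpha u^2+\int_{(0,\infty)}(e^{-ur}-1+ur)\pi(dr),
\]
where $\alpha\ge0$, $\int(r\wedge r^2)\pi(dr)<\infty$ and $\psi(\infty)=\infty$. Put $j(u)=u$.
\item[(B)] The branching Brownian motion with offspring law $(p_n)$ of mean $m\in(1,\infty)$ and branching rate $\beta=1/(2m-2)$. For $u\in[0,1]$ put
\[
\psi(u)=\beta\Big(\sum_np_n(1-u)^n-(1-u)\Big),\qquad j(u)=-\log(1-u),
\]
and let $\pi=\beta\sum_np_n\delta_n$.
\end{itemize}
In both cases $\psi'(0+)=-1/2$. This value and the drift can always be arranged by scaling and by moving with the front. We write $X_t(F)=\int F(x)X_t(dx)$ and $X_t(F;A)=X_t(F1_A)$. The natural filtration is $(\F_t)$, and $\P=\P_{\delta_0}$ denotes both probability and expectation. For bounded Borel $F\ge0$, with $F\le1$ in case (B),
\begin{equation}\label{lap}
\P_\mu e^{-X_t(j\circ F)}=e^{-\mu(j\circ V_tF)},
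\end{equation}
where $u=V_tF$ solves $\partial_tu=\frac12u''+u'-\psi(u)$ with initial value $F$. The critical additive martingale and the derivative martingale are
\[
W_t=X_t(e^{-x}),\qquad D_t=X_t(xe^{-x}).
\]

Let $\lambda^*$ be the positive root of $\psi$. We use two classical facts, which need no moment condition; see \cite[Theorems 2.1 and 2.4(i)]{KLMR} and \cite{K,U}. First, $W_t\to0$ a.s. Second, the equation
\[
\tfrac12\Phi''+\Phi'=\psi(\Phi),\qquad \Phi(-\infty)=\lambda^*,\quad\Phi(\infty)=0,
\]
has a non-increasing solution, which is unique up to translation. Fix one. For a function $F$ and $a>0$ write $F_a(x)=F(x+\log a)$, and define
\[
\varphi=j\circ\Phi,\qquad Z_t(a)=aX_t(\varphi_a),\qquad Z_t=Z_t(1).
\]
For every $a$, $Z_t(a)$ converges a.s. to the same finite limit $Z=:Z_\infty(a)$. The event $\{Z>0\}$ is a.s. the survival event $\{X_t(1)\not\to0\}$, and
\begin{equation}\label{mult}
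e^{-Z_t(a)/a}=\P(e^{-Z/a}\mid\F_t).
\end{equation}
These are Neveu's multiplicative martingales \cite{N}. Finally, define $f$ and $d(t)$ by
\begin{equation}\label{defd}
f=\Phi+\Phi',\qquad V_tf(\log d(t))=\Phi(0).
\end{equation}
The function $d$ is continuous and decreases to $0$. These statements are checked in Lemma \ref{wave}. Put $T(a)=\inf\{t:d(t)\le a\}$. Let $S$ be the spectrally positive $1$-stable L\'evy process with $Ee^{-\theta S_\tau}=e^{\tau\theta\log\theta}$, independent of $Z$.

Our first result holds for every branching mechanism above.

\begin{thm}\label{univ}
In both cases {\rm(S)} and {\rm(B)}:
\begin{itemize}
\item[(1)] Almost surely on $\{Z>0\}$,
\[
\limsup_{t\to\infty}\left(\frac{|Z-Z_t(d(t))|}{d(t)}\right)^{1/\log\log(1/d(t))}=e.
\]
\item[(2)] As $a\downarrow0$, jointly with $Z$ and in finite-dimensional distributions,
\[
\Big(\frac{Z-Z_{T(\tau a)}(a)}{a}\Big)_{\tau>0}\Longrightarrow(S_{\tau Z})_{\tau>0}.
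\]
In particular, $(Z-Z_t(d(t)))/d(t)\Rightarrow S_Z$.
\end{itemize}
\end{thm}

Part (1) has the form of Chover's law for stable sums \cite{C}. The last convergence in (2) also holds conditionally on $\F_t$, by \eqref{cum} and \eqref{conc} below. Thus no adapted process approximates $Z$ within $o(d(t))$ in probability. To evaluate $d$, consider the conditions
\[
(L_p)\qquad\int_{(1,\infty)}r(\log r)^p\pi(dr)<\infty.
\]
Under $(L_2)$ we always choose the translate with $\Phi(x)\sim xe^{-x}$ as $x\to\infty$. Then $Z=\lim_tD_t$ a.s.; see \eqref{DZ}.

\begin{prop}\label{clock}
If $(L_2)$ holds, then $d(t)\sim\sqrt{2/(\pi t)}$. If instead $\psi(u)+u/2\sim Au|\log u|^{-p}$ as $u\downarrow0$, with $A>0$ and $0<p<2$, then
\[
d(t)\sim(2A)^{1/(2+p)}\big((1+p/2)t\big)^{-p/(2+p)}.
\]
\end{prop}

The second case occurs when $\int_{(x,\infty)}r\pi(dr)\sim A(\log x)^{-p}$. So every exponent in $(0,1/2]$ appears, while the limit law stays the same. Under $(L_2)$ the almost sure rate is given by an integral test.

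\begin{thm}\label{test}
Assume $(L_2)$, and let $\varrho:[2,\infty)\to(0,\infty)$ be non-decreasing. Almost surely on $\{Z>0\}$, the quantities
\[
\limsup_{t\to\infty}\frac{\sqrt t\,(Z-Z_t)^+}{\varrho(t)}
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{\sqrt t\,(Z_t-Z)^+}{\varrho(t)\log t}
\]
are both $0$ if $\int_2^\infty\frac{dt}{t\varrho(t)}<\infty$, and are both $\infty$ otherwise. If $(L_3)$ holds, the same is true with $D_t$ in place of $Z_t$.
\end{thm}

For binary branching Brownian motion, for example, $|Z-D_t|$ is a.s. $o(t^{-1/2}(\log t)^{2+\delta})$ for every $\delta>0$, and is a.s. not $O(t^{-1/2}(\log t)^2)$. The next result is the counterpart of Theorem A.

\begin{thm}\label{asm}
Assume $(L_2)$, and let $0<\gamma<1/2$.
\begin{itemize}
\item[(1)] $Z-D_t=o(t^{-\gamma})$ a.s. if and only if $\int_{(x,\infty)}r\pi(dr)=o((\log x)^{-2-2\gamma})$ as $x\to\infty$.
\item[(2)] $\int_1^ts^{\gamma-1}(Z-D_s)ds$ converges a.s. as $t\to\infty$ if and only if $(L_{2+2\gamma})$ holds.
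\end{itemize}
\end{thm}

The rate $o(t^{-1/2})$ never holds, as our last theorem shows.

\begin{thm}\label{opt}
Assume $(L_2)$, and put $\tau_0=\sqrt{2/\pi}$ and
\[
\Delta_t=\sqrt t\Big(Z-D_t+\frac{\log t}{\sqrt{2\pi t}}Z\Big).
\]
If $(L_3)$ holds, then $c_\psi=\lim_{x\to\infty}(x-e^x\Phi(x))$ is finite and $\Delta_t\Rightarrow S_{\tau_0Z}-c_\psi\tau_0Z$. If $(L_3)$ fails, then $\Delta_t\to-\infty$ in probability on $\{Z>0\}$.
\end{thm}

In case (B) the convergence under $(L_3)$ is due to \cite{MP}; the new part there is the necessity. The shift by $\log a$ in $Z_t(a)$ plays the role of the barrier at $\frac12\log t$ in \cite{MP}. Our proofs use no barrier. They rest on the bounded martingales \eqref{mult} at all scales $a$, and on the equivalent measure with density proportional to $e^{-Z}$, under which $Z$ has all moments. Changes of measure of this type are familiar from skeleton decompositions \cite{EKW}.

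Section 2 develops these two tools. Section 3 contains the proofs of the theorems. The Appendix gives a rate of convergence for $\sqrt tW_t$ and proves Proposition \ref{clock}.

Constants $c,C\in(0,\infty)$ may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability.

\section{Super-Brownian Motion and Branching Brownian Motion}

\subsection{Representation by the Critical Wave}
The function $g(u)=\psi(u)/u+1/2$ is increasing, and $g(0+)=0$. If $B$ is a standard Brownian motion started at $x$ under $\E_x$, the Feynman--Kac formula gives
\begin{equation}\label{FK}
e^xV_tF(x)=\E_x\Big[\exp\Big(-\int_0^tg(V_{t-s}F(B_s))ds\Big)e^{B_t}F(B_t)\Big].
\end{equation}
Define
\begin{gather*}
h=e^x\Phi,\qquad v=-e^x\Phi'=h-h',\qquad k=h'/h,\qquad\kappa=v'/v,\\
\eps=g\circ\Phi,\qquad U=\psi'\circ\Phi+\tfrac12.
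\end{gather*}

\begin{lemma}\label{wave}
$(1)$ The functions $h$ and $v$ are positive, increasing and convex. The functions $k$ and $\kappa$ are positive, bounded and decrease to $0$, and $1/k$, $1/\kappa$ are $1$-Lipschitz. Moreover
\begin{equation}\label{ric}
(1-k)h'\le v'\le h',\qquad0\le(\log h')'\le k.
\end{equation}
The function $f=k\Phi=e^{-x}h'$ decreases strictly from $\lambda^*$ to $0$. As $x\to\infty$ we have $h(x)=e^{o(x)}$, $\kappa\sim k$ and $f_a/f\to1/a$.

$(2)$ The assertions about $Z$ preceding and including \eqref{mult} hold.

$(3)$ For each $s\ge0$, $V_sf\le f$, and $V_sf/f\to1$ at $+\infty$. The function $d$ is well defined and continuous, takes values in $(0,1)$, and decreases to $0$.
\end{lemma}

\begin{proof}
(1) The functions $\eps$ and $U$ are positive, bounded and decrease to $0$, and
\[
h''=2\eps h,\qquad v''=2Uv.
\]
Thus $h$ is positive and convex with $h(-\infty)=0$, so $h'>0$. The function $v$ is a non-negative, non-zero solution of a linear equation, so $0<v<h$. Likewise $v'>0$.

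We have $k'=2\eps-k^2$. If $k'(x_0)>0$, this equation and the monotonicity of $\eps$ force $k'\ge k'(x_0)$ on $(-\infty,x_0]$, which contradicts $k>0$. Hence $2\eps\le k^2$ and $0\le(1/k)'\le1$. The equation also forces $k(\infty)=0$. The same argument applies to $\kappa'=2U-\kappa^2$. Here $\kappa^2\le2\|U\|_\infty$, since otherwise $\kappa$ would blow up at a finite point on the left. Since $\sqrt{2\eps}\le k<1$, we get $k(-\infty)=1$. Now \eqref{ric} follows from $v'=h'-2\eps h$ and $2\eps\le k^2$, and the remaining assertions follow from it.

(2) By \eqref{lap}, $e^{-X_t(\varphi_a)}$ is a bounded martingale. Since $W_t\to0$, we have $X_t((-\infty,R])\to0$ for every $R$. Also $\varphi_a/\varphi\to1/a$ at $+\infty$. So $X_t(\varphi_a)\to Z/a$ with $Z=\lim_tX_t(\varphi)$, which gives \eqref{mult}. Letting $a\to\infty$ and $a\to0$ in $\P e^{-Z/a}=e^{-\varphi(\log a)}$, we see that $Z<\infty$ and $\P(Z=0)=e^{-j(\lambda^*)}$. This is the probability of $\{X_t(1)\to0\}$, an event contained in $\{Z=0\}$.

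(3) By convexity,
\[
\tfrac12f''+f'=\psi(\Phi)+\psi'(\Phi)\Phi'\le\psi(f).
\]
The comparison principle gives $V_sf\le f$, so $V_tf$ is non-increasing in $t$. Fatou's lemma in \eqref{FK} gives $V_sf/f\to1$. By \eqref{lap}, $V_tf(x)$ decreases strictly from $\lambda^*$ to $0$ in $x$. It is jointly continuous. It tends to $0$ as $t\to\infty$ by the argument in (2), because $f/\varphi\to0$ at $+\infty$. Finally, $d(0)<1$ since $f<\Phi$.
\end{proof}

The size of the error at scale $a$ is measured by
\[
G_t(a)=X_t(f_a)=a^{-1}X_t\big(e^{-x}h'(x+\log a)\big).
\]
Note that $G_t(a)$ is non-increasing in $a$, while $aG_t(a)$ is non-decreasing.

\begin{lemma}\label{scale}
For $0<a'\le a$,
\begin{equation}\label{two}
c\,a'G_t(a')\log(a/a')\le Z_t(a)-Z_t(a')\le C\,aG_t(a)\log(a/a'),
\end{equation}
where the upper bound is asserted on $\{G_t(a)<f(0)\}$. For $\theta>0$, the function $F^\theta=\theta\varphi-\varphi_{1/\theta}$ satisfies $F^\theta/f\to\theta\log\theta$ at $+\infty$, and
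\begin{equation}\label{cum}
\log\P\big[e^{-\theta(Z-Z_t(a))/a}\mid\F_t\big]=\frac\theta a\big(Z_t(a)-Z_t(a/\theta)\big)=X_t(F^\theta_a).
\end{equation}
Furthermore, for $r>0$,
\begin{align}
\P\Big(\inf_{t\le s\le\infty}Z_s(a)<Z_t(a)-ra\ \Big|\ \F_t\Big)&\le e^{-r},\label{down}\\
\P\Big(\sup_{t\le s\le\infty}|Z_s(a)-Z_t(a)|>a\ \Big|\ \F_t\Big)&\le C(1\wedge G_t(a)).\label{max}
\end{align}
\end{lemma}

\begin{proof}
Put $\hat f=\varphi+\varphi'$, so that $\partial_a(a\varphi_a)=\hat f_a$. In case (S), $\hat f=f$, and \eqref{two} follows by integrating in $a$.

In case (B), $\hat f=f+O(\Phi^2)\sim f$ at $+\infty$, because $k\gtrsim1/x$. The function $K(\theta)=-\log\P e^{-\theta Z}$ is concave, and $\hat f(x)=K(\theta)-\theta K'(\theta)$ at $\theta=e^{-x}$. So $\hat f$ is non-increasing, and hence $\hat f\gtrsim f$ on $\R$. This gives the lower bound. Since $e^x\varphi$ is increasing, $e^x\hat f\le\varphi(0)$ on $(-\infty,0]$. Thus $e^{x'}\hat f(x')\lesssim h'(x)$ whenever $x'\le x$ and $x\ge0$. On $\{G_t(a)<f(0)\}$ every particle satisfies $x+\log a>0$, and the upper bound follows.

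The limit of $F^\theta/f$ follows from $F^\theta=\theta\int_{1/\theta}^1\hat f_r\,dr$, and \eqref{cum} follows from \eqref{mult}. The process $N_s=\exp\{-(Z_s(a)-Z_t(a))/a\}$, $t\le s\le\infty$, is a martingale starting at $1$, which gives \eqref{down}. On $\{G_t(a)<f(0)\}$, \eqref{two} and \eqref{cum} yield $\P[N_\infty^2\mid\F_t]\le1+CG_t(a)$. Doob's inequality then gives \eqref{max}, which is trivial off this event.
\end{proof}

\subsection{Change of Measure and the Spine}
For initial states with $\mu(e^{-x})<\infty$, let $d\P^*_\mu=e^{\mu(\varphi)-Z}d\P_\mu$, and let $\P^*=\P^*_{\delta_0}$. The density on $\F_t$ is $e^{\mu(\varphi)-X_t(\varphi)}$, so $X$ keeps the Markov and branching properties. Since $\P^*$ is equivalent to $\P$, almost sure statements and statements in probability are the same for both.

Put $J=j'\circ\Phi\ge1$, $w=-\varphi'=Je^{-x}v$ and $Y_t(F)=X_t(wF)$. The spine is the diffusion
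\[
d\xi_t=dB_t+\kappa(\xi_t)dt,
\]
with laws $\Pi_x$ and semigroup $Q_t$. Let $0<\eta<\kappa(0)$, and consider the last time before $t$ at which $\kappa(\xi)\ge\kappa(\xi_0)\wedge\eta$. After that time the drift is at most $\eta$. Since $1/\kappa$ is increasing and $1$-Lipschitz,
\begin{equation}\label{speed}
\frac1{\kappa(\xi_t)}\le\frac1{\kappa(\xi_0)\wedge\eta}+\eta t+2\sup_{s\le t}|B_s-B_0|.
\end{equation}

\begin{lemma}\label{spine}
Let $P^U_tF(x)=\E_x[e^{-\int_0^tU(B_s)ds}F(B_t)]$. For Borel $F\ge0$,
\begin{equation}\label{mto}
\P^*_\mu X_t(Je^{-x}F)=\mu(Je^{-x}P^U_tF),\qquad\P^*_\mu Y_t(F)=\mu(wQ_tF).
\end{equation}
Moreover $Y_t(1)=\P^*(Z\mid\F_t)$, and for bounded $F$,
\begin{equation}\label{var}
{\rm Var}^*_\mu Z\le\mu(w\kappa),\qquad{\rm Var}^*_\mu Y_t(F)\le\|F\|_\infty^2\,\mu(w\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{lap} at $\Phi$ in the direction $e^{-x}F$, with $F$ bounded and compactly supported. The linearised generator is $e^{-x}(\frac12\partial_x^2-U)e^x$. With monotone convergence, this gives the first identity. The second follows because $P^U_t(vF)=vQ_tF$ by Girsanov's theorem.

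Differentiating $-\log\P_\mu e^{-\theta Z}=\mu(\varphi_{1/\theta})$ at $\theta=1$ gives $\P^*_\mu Z=\mu(w)$ and ${\rm Var}^*_\mu Z=\mu(w+w')$. Here $w+w'$ equals $w\kappa$ in case (S) and $w\kappa-w^2$ in case (B). In particular $Y_t(1)=\P^*_\mu(Z\mid\F_t)$, so
\[
\P^*_\mu Y_t(F)^2\le\|F\|_\infty^2\P^*_\mu Z^2.
\]
In case (B), apply this to each initial particle and add the variances. In case (S), apply it to $n$ independent copies started from $\mu/n$, add the variances, and let $n\to\infty$.
\end{proof}

Let $\chi(x)=1+1/U(0)+(x^-)^2$ and $\Theta_t=X_t(Je^{-x}\chi)$. Then $\Theta_t\ge W_t$.

\begin{lemma}\label{brown}
$\Theta$ is a $\P^*$-supermartingale. For $r,z\ge0$, $t\ge1$ and Borel $F\ge0$,
\begin{align}
\P^*[\Theta_{r+t}\mid\F_r]&\lesssim t^{-1/2}(\Theta_r+Y_r(1)),\label{theta}\\
\P^*X_t(Je^{-x}F)&\lesssim t^{-1}\int_\R F(x)dx,\label{local}\\
\P^*X_t\big(Je^{-x}(1+x^-);x\le z\big)&\lesssim z/t+t^{-2/3}.\label{left}
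\end{align}
\end{lemma}

\begin{proof}
Since $\frac12\chi''\le U\chi$, we have $P^U_t\chi\le\chi$, and $\Theta$ is a supermartingale. As $U\ge U(0)1_{(-\infty,0)}$, the arcsine law gives $P^U_t1(0)\lesssim t^{-1/2}$. The Markov property at time $t/2$ and the uniform bound on the Gaussian density then give \eqref{local}.

Stopping at the first visit to $0$ gives $P_t^U1(x)\lesssim(1+|x|)t^{-1/2}$, and also
\[
P^U_t\chi(x)\le\chi(0)+e^{-U(0)t}\E_x\chi(B_t).
\]
Using these bounds on the two halves of $[0,t]$, we get $P^U_t\chi\lesssim t^{-1/2}(\chi+x^+)$. Since $x^+\lesssim v$ by convexity, \eqref{theta} follows. For \eqref{left}, use \eqref{local} on $[-t^{1/6},z]$, and use $1+x^-\lesssim t^{-1/6}\chi$ to the left of this interval.
\end{proof}

By Fatou's lemma, $\Theta_t$ is at most the lower limit of $\Theta_s$ as $s\downarrow t$ along rationals. So the maximal inequality for supermartingales applies to $\Theta$ over all real times, and $\Theta_t\to0$ a.s.

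\section{Proofs of Main Results}

\subsection{Some Lemmas}
We call a measurable family $\zeta_t\ge0$ \emph{bounded below} if
\[
\lim_{\eta\downarrow0}\limsup_{t\to\infty}\P(\zeta_t<\eta,\ Z>0)=0.
\]

\begin{lemma}\label{BC}
$(1)$ If $t_n$ increases and $\sum_n\P(E_n\mid\F_{t_n})<\infty$ a.s., then a.s. only finitely many $E_n$ occur.

$(2)$ If $\zeta$ is bounded below and $\rho$ is an infinite, locally finite measure on $[1,\infty)$, then $\int\zeta_t\rho(dt)=\infty$ a.s. on $\{Z>0\}$.
\end{lemma}

\begin{proof}
(1) Count only those $n$ for which $\sum_{i\le n}\P(E_i\mid\F_{t_i})\le M$. The expected number of such $E_n$ that occur is at most $M$. Now let $M\to\infty$.

(2) Suppose $A=\{Z>0,\int\zeta_t\rho(dt)\le M\}$ has positive probability. Then $\liminf_t\P[\zeta_t;A]>0$, which contradicts $\int\P[\zeta_t;A]\rho(dt)\le M$.
\end{proof}

\begin{lemma}\label{replace}
For large $t$, $d(t)\ge t^{-3/4}$. Let $a=a(t)\le1$ be such that $d(t)/a$ is bounded. Let $F$ be a Borel function, bounded in case {\rm(S)}, with $F/f\to\theta\in\R$ at $+\infty$. Then
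\begin{equation}\label{rep}
X_t(F_a)=(\theta+o_P(1))G_t(a)+o_P(d(t)/a).
\end{equation}
\end{lemma}

\begin{proof}
Let $I_t=\{x\ge\log t:\kappa(x)\ge t^{-3/5}\}$. By \eqref{mto} and \eqref{local}, $\Pi_0(\xi_t<\log t)\le t^{-1+o(1)}$. Together with \eqref{speed} for $\eta=t^{-1/2}$, this gives $\Pi_0(\xi_t\notin I_t)\to0$. Hence $Y_t(1_{I_t})\to Z$ in probability.

Take $a_0=t^{-3/4}$. By \eqref{ric}, for large $t$ we have on $I_t$
\[
f_{a_0}\ge a_0^{-1+k(\frac14\log t)}f\ge t^{1/10}w.
\]
Therefore $\limsup_t\P e^{-X_t(j\circ f_{a_0})}\le\P(Z=0)<\P e^{-Z}$. By \eqref{defd}, this means that $d(t)>a_0$ for large $t$.

Now fix $R$. Since $f_a\le f/a$, \eqref{local} gives
\[
\P^*X_t(f_a;x+\log a\le R)\lesssim\frac{h(R-\log a)}{at}\le\frac{d(t)}a\,t^{-1/4+o(1)}.
\]
In case (S), $|F|\lesssim f$ on $(-\infty,R]$. In case (B), with probability tending to one there is no particle with $x+\log a\le R$. So this region contributes $o_P(d(t)/a)$ to both sides of \eqref{rep}. On $(R,\infty)$, $F/f$ is uniformly close to $\theta$ when $R$ is large.
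\end{proof}

The next lemma is the key to Theorem \ref{univ}. Defining a norming through a Laplace transform is classical in Seneta--Heyde theory; see \cite{BK}.

\begin{lemma}\label{key}
Let $F$ and $\theta$ be as in Lemma \ref{replace}. If $d(t)/a\to\tau\in(0,\infty)$ as $t\to\infty$, then
\begin{equation}\label{conc}
G_t(a)\to\tau Z\quad\text{and}\quad X_t(F_a)\to\theta\tau Z\quad\text{in probability.}
\end{equation}
For each $\eta\in(0,1)$, all large $t$ and all $a\ge d(t)$,
\begin{equation}\label{tail}
\P(1\wedge G_t(a))\le C_\eta(d(t)/a)^{1-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $u_t(x)=V_tf(x+\log d(t))$ and $\Gamma_t=G_t(d(t))$. Fix $s\ge0$ and $x\in\R$. Apply \eqref{rep} to $F=j\circ V_sf(\cdot+x)$, for which $F/f\to e^{-x}$. By \eqref{lap},
\begin{equation}\label{us}
e^{-j(V_su_t(x))}=\P\exp(-e^{-x}\Gamma_t)+o(1).
\end{equation}
The main term does not depend on $s$, so $V_su_t-u_t\to0$ pointwise. Every subsequential pointwise limit $u$ of the monotone functions $u_t$ thus satisfies $V_su=u$ for all $s$, as well as $u(0)=\Phi(0)$ and $0\le u\le\lambda^*$. By uniqueness of the wave, $u=\Phi$. Hence $u_t\to\Phi$ locally uniformly, and $\Gamma_t\Rightarrow Z$ by \eqref{us}.

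Both $u_{t+s}$ and its translate $V_su_t$ tend to $\Phi$, so $d(t+s)/d(t)\to1$. Therefore, for fixed $s$,
\[
\P\big[e^{-X_t(j\circ f_{d(t)})}\mid\F_s\big]
=\exp\Big\{-X_s\Big(j\circ u_{t-s}\Big(\cdot+\log\frac{d(t)}{d(t-s)}\Big)\Big)\Big\}\to\P[e^{-Z}\mid\F_s].
\]
With \eqref{rep}, this shows that $e^{-\Gamma_t}\to e^{-Z}$ weakly in $L^2(\P)$. The norms converge too, so $\Gamma_t\to Z$ in probability. By \eqref{rep}, $G_t(d(t)/\tau)\to\tau Z$ for each $\tau$. Monotonicity in $a$ and \eqref{rep} now give \eqref{conc}.

Since $\partial_tV_tf\le0$, the function $H=e^xu_t$ satisfies $H''\le2g(u_t)H$. Choose $R$ with $2g(\Phi(R))<\eta^2$. For large $t$ we have $H''\le\eta^2H$ on $[R,\infty)$, and $H'(R)\le H(R)\le\lambda^*e^R$. Variation of constants gives $H(x)\le C_\eta e^{\eta x}$ for $x\ge0$. By \eqref{lap}, $\P(1\wedge G_t(a))\lesssim u_t(\log(a/d(t)))$, and \eqref{tail} follows.
\end{proof}

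For the rest of this subsection assume $(L_2)$. Put $\omega(x)=\int_{(e^x,\infty)}r\pi(dr)$, so that $(L_p)$ says $\int_1^\infty x^{p-1}\omega(x)dx<\infty$. In both models, $g(u)\asymp u+\int r(1\wedge ur)\pi(dr)$ for $u\le1$. Hence, for large $x$,
\begin{equation}\label{omega}
\omega(2x)\lesssim\eps(x)\le g(e^{-x/2})\lesssim\omega(x/4)+e^{-x/4}.
\end{equation}
By convexity, $(\log h')'=2\eps h/h'\lesssim(1+x)\eps$ on $[0,\infty)$. So $h'(\infty)<\infty$, and our choice of translate is $h'(\infty)=1$. In particular
\[
aG_t(a)\le W_t\le\Theta_t,\qquad Y_t(\kappa)\le\Theta_t.
\]
For $x\ge0$ put $b(x)=1+h(0)+x-h(x)$. This function is concave and increasing, with $b(0)=1$, $b(x)=o(x)$ and $b'(x)=2\int_x^\infty\eps h$. Using \eqref{omega}, Fubini's theorem and the bound $b(x)\ge xb'(x)\gtrsim x^3\eps(2x)$, we get for $0<\gamma<1/2$
\begin{equation}\label{equiv}
\begin{aligned}
(L_3)&\iff b(\infty)<\infty,\\
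(L_{2+2\gamma})&\iff\int_1^\infty t^{\gamma-3/2}b(\sqrt t)dt<\infty,\\
\omega(x)=o(x^{-2-2\gamma})&\iff b(x)=o(x^{1-2\gamma}).
\end{aligned}
\end{equation}
Let $\hat b(x)=x-e^x\varphi(x)$. Then $\hat b-b$ is bounded on $[0,\infty)$, and $|\hat b|\lesssim1+x^-$ on $(-\infty,0)$. Thus
\begin{equation}\label{DZ}
D_t-Z_t=X_t(e^{-x}\hat b)=\Lambda_t+O(\Theta_t),\qquad\Lambda_t:=X_t(e^{-x}b;x\ge0),
\end{equation}
with a deterministic implied constant. As $b(x)=o(x)$, it follows that $D_t\to Z$ a.s.

\begin{lemma}\label{bias}
For $t\ge1$, $\P^*\Lambda_t\lesssim b(\sqrt t)/\sqrt t$. The family $\sqrt t\Lambda_t/b(\sqrt t)$ is bounded below.
\end{lemma}

\begin{proof}
By concavity, $b(x)\le(1+x/\sqrt t)b(\sqrt t)$. Hence $\Lambda_t\lesssim b(\sqrt t)(\Theta_t+Y_t(1)/\sqrt t)$, which gives the first claim. For $0<\delta<1$ and $x\ge\delta\sqrt t$ we have $b(x)\ge\delta b(\sqrt t)$. So
\[
\sqrt t\Lambda_t/b(\sqrt t)\ge\delta\big(\sqrt tW_t-\sqrt tX_t(e^{-x};x\le\delta\sqrt t)\big).
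\]
The first term in the bracket tends to $\tau_0Z$ by Theorem \ref{SH}. The second has $\P^*$-mean at most $C\delta+o(1)$ by \eqref{left}. Since $\delta$ is arbitrary, the second claim follows.
\end{proof}

The next lemma produces the exceptional times in Theorem \ref{test}.

\begin{lemma}\label{spike}
There is $c_0>0$ such that, for all $a>0$ and all integers $t\ge0$,
\[
\P\big(G_s(a)\ge c_0\text{ for some integer }s>t\mid\F_t\big)\ge c_0(1\wedge G_t(a)).
\]
\end{lemma}

\begin{proof}
By translation and the Markov property we may take $a=1$ and $t=0$, with a general initial state $\mu$. Put
\[
q(x)=g(e^{-x/2})+e^{-x},\qquad H(x)=1+40\int_x^\infty(y-x)q(y)dy.
\]
The integral is finite by \eqref{omega}. Take $R$ large, so that in particular $H(R/2)\le2$, and let $F=e^{-x}H1_{[R/2,\infty)}$.

We claim that $V_1F\ge F$ on $[R,\infty)$. Let $x\ge R$ and $A=\{\sup_{s\le1}|B_s-x|\le x/3\}$. The complement of $A$ has probability at most $e^{-x}$, and $A\cap\{B_1\le x-1\}$ has probability at least $1/10$. The event $A$ is symmetric about $x$, $H$ is convex, and $H''\ge40q(x)$ on $[x-1,x]$. Therefore
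\[
\E_x[H(B_1);A]\ge H(x)-2e^{-x}+2q(x).
\]
By \eqref{FK}, $V_sF(y)\le2e^{-y}$, and this is at most $e^{-x/2}$ for $y\ge2x/3$. Using \eqref{FK} again,
\[
e^xV_1F(x)\ge\E_x[H(B_1);A]-2g(e^{-x/2})\ge H(x),
\]
as claimed.

Put $m_n=1\wedge X_n((-\infty,R])$ and $\Xi_n=1-e^{-X_n(j\circ F)}$. The claim gives
\[
\P_\mu[\Xi_{n+1}\mid\F_n]\ge\Xi_n-Cm_n.
\]
Also $\P_\mu\Xi_n\to0$, because $W_n\to0$. Next, there is $c>0$ such that
\[
\P_\mu\big(X_{n+1}((-\infty,R+1])\ge c\mid\F_n\big)\ge c\,m_n.
\]
This is clear in case (B). In case (S), use the branching property and translation invariance. The mass in question stochastically dominates the value at time $m_n$ of the subordinator whose law at time $1$ is that of $X_1((-\infty,1])$ under $\P$. This subordinator is not deterministic, so it has jumps, and the bound follows.

Let $\sigma=\inf\{n\ge1:X_n((-\infty,R+1])\ge c\}$. Optional stopping gives
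\[
\Xi_0+m_0\le\P_\mu(\sigma<\infty)+C\sum_{n\ge0}\P_\mu[m_n;\sigma>n]\lesssim\P_\mu(\sigma<\infty).
\]
Finally, $1\wedge\mu(f)\lesssim\Xi_0+m_0$ and $G_\sigma(1)\ge cf(R+1)$.
\end{proof}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{univ}]
(1) Fix $\delta\in(0,1/4)$.

{\bf Step 1.} We prove the upper bound. Let $t_n=T(2^{-n})$ and $a_n=n^{1+\delta}2^{-n}$. Use \eqref{tail} with $(1+\delta)(1-\eta)>1$, together with \eqref{down} and \eqref{max}. By the Borel--Cantelli lemma, a.s. for large $n$ we have $G_{t_n}(a_n)<f(0)$ and, for all $t_n\le s\le\infty$,
\[
|Z_s(a_n)-Z_{t_n}(a_n)|\le a_n,\qquad Z_s(2^{-n-1})\ge Z_{t_n}(2^{-n-1})-a_n.
\]
By \eqref{two}, $Z_{t_n}(a_n)-Z_{t_n}(2^{-n-1})\lesssim a_n\log n$. For $s\in[t_n,t_{n+1}]$, $Z_s(d(s))$ lies between $Z_s(2^{-n-1})$ and $Z_s(a_n)$. Hence
\[
|Z-Z_s(d(s))|\lesssim d(s)\,n^{1+\delta}\log n,
\]
and the upper limit is at most $e^{1+\delta}$.

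{\bf Step 2.} We prove the lower bound. Now let $d_n=(n!)^{-2\delta}$, $t_n=T(d_n)$ and $a_n=n^{1-\delta}d_n$. Put
\[
z_n=1-\exp\{-(Z-Z_{t_n}(a_n))/a_n\}.
\]
By \eqref{tail}, $G_{t_n}(a_n)=o_P(1)$. So \eqref{cum} and \eqref{rep} give, for $\theta=1,2,3$,
\[
\P[(1-z_n)^\theta\mid\F_{t_n}]=1+(\theta\log\theta+o_P(1))G_{t_n}(a_n)+o_P(n^{\delta-1}).
\]
Since $z^3-z^2/2\le1_{\{z>1/2\}}$ for $z\le1$, we obtain
\[
\P\big(Z-Z_{t_n}(a_n)>a_n\log2\mid\F_{t_n}\big)\ge\big(\log\tfrac{32}{27}+o_P(1)\big)G_{t_n}(a_n)+o_P(n^{\delta-1}).
\]
Moreover $G_{t_n}(a_n)\ge n^{\delta-1}G_{t_n}(d_n)=n^{\delta-1}(Z+o_P(1))$. By Lemma \ref{BC}(2), these conditional probabilities have infinite sum a.s. on $\{Z>0\}$.

Since $a_n\ge n^{1+\delta}d_{n+1}$, \eqref{max} and \eqref{tail} give
\begin{equation}\label{err}
\sum_n\P\big(|Z-Z_{t_{n+1}}(a_n/10)|>a_n/10\big)<\infty.
\end{equation}
Hence the events $E_n=\{Z_{t_{n+1}}(a_n/10)-Z_{t_n}(a_n)>a_n/2\}\in\F_{t_{n+1}}$ satisfy $\sum_n\P(E_n\mid\F_{t_n})=\infty$ a.s. on $\{Z>0\}$. By the conditional Borel--Cantelli lemma and \eqref{err}, a.s. on $\{Z>0\}$ there are infinitely many $n$ with
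\[
Z-Z_{t_n}(d_n)\ge Z-Z_{t_n}(a_n)\ge\tfrac25n^{1-\delta}d_n.
\]
As $\log\log(1/d_n)\sim\log n$, the upper limit is at least $e^{1-\delta}$. Letting $\delta\to0$ proves (1).

(2) Let $\tau_1>\dots>\tau_n>0$, and let $t_i=t_i(a)$ be any times with $d(t_i)/a\to\tau_i$. Put $t_{n+1}=\infty$, $\tau_{n+1}=0$ and $I_i=(Z_{t_{i+1}}(a)-Z_{t_i}(a))/a$. For $\theta_i>0$, the variable
\[
R_i=\exp\Big\{-\frac{\theta_i}a\big(Z_{t_{i+1}}(a/\theta_i)-Z_{t_i}(a/\theta_i)\big)\Big\}
\]
has conditional mean $1$ given $\F_{t_i}$. By \eqref{cum} and \eqref{conc},
\[
\log R_i=-\theta_iI_i-(\tau_i-\tau_{i+1})Z\theta_i\log\theta_i+o_P(1).
\]
By Jensen's inequality and the same two formulas,
\[
\log\P[R_i^2\mid\F_{t_i}]\le2\theta_i\tau_iZ\log2+o_P(1).
\]

Let $H$ be continuous with compact support in $[0,\infty)$. Put $\tilde R_i=R_i$ if $\P[R_i^2\mid\F_{t_i}]\le M$, and $\tilde R_i=1$ otherwise. Then $\prod_i\tilde R_i$ is bounded in $L^2$, and
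\[
\P\Big[H(Z_{t_1})\prod_i\tilde R_i\Big]=\P H(Z_{t_1}).
\]
For a large fixed $M$, the probability that $H(Z_{t_1})\ne0$ and some $\tilde R_i\ne R_i$ tends to $0$. By \eqref{down}, $(Z,I_1,\dots,I_n)$ is tight in $[0,\infty)\times(-\infty,\infty]^n$. By uniform integrability, and since $H$ is arbitrary, every limit law satisfies
\[
E\big[e^{-\sum_i\theta_iI_i}\mid Z\big]=\exp\Big\{Z\sum_i(\tau_i-\tau_{i+1})\theta_i\log\theta_i\Big\}.
\]
Letting all $\theta_i\downarrow0$ shows that the limiting $I_i$ are finite. The formula then identifies their joint law with that of the increments $S_{\tau_iZ}-S_{\tau_{i+1}Z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Under $(L_3)$ we have $|D_t-Z_t|\lesssim\Theta_t$ by \eqref{equiv} and \eqref{DZ}. We therefore keep track of $\Theta$ as well.

{\bf Step 1.} Suppose the integral converges. We may assume $\varrho(t)\le(\log t)^2$. Fix $\delta>0$, and put $t_n=2^n$ and $a_n=\delta\varrho(t_n)t_n^{-1/2}$. By \eqref{theta}, $\sum_n\P^*\Theta_{t_n}/a_n<\infty$. Hence a.s. $\sup_{s\ge t_n}\Theta_s\le a_n$ for large $n$, and $\sum_nG_{t_n}(a_n)<\infty$. By \eqref{max} and Lemma \ref{BC}(1), for large $n$ we have $|Z-Z_s(a_n)|\le2a_n$ for all $s\ge t_n$. By \eqref{two},
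\[
0\le Z_s-Z_s(a_n)\lesssim a_n\log t_n,\qquad s\ge t_n.
\]
Letting $\delta\to0$ proves the convergent case, for $Z_t$ and for $D_t$. We also record that
\begin{equation}\label{thetaas}
\Theta_t=o\big(t^{-1/2}(\log t)^{3/2}\big)\quad\text{a.s.}
\end{equation}

{\bf Step 2.} Suppose the integral diverges. Let $t_n=K^n$, where $K\ge2$ is an integer chosen below. By monotonicity, $\sum_n1/(n\vee\varrho(t_{n+1}))=\infty$. Choose $r_n$ with $r_n/(n\vee\varrho(t_{n+1}))\to\infty$ and $\sum_n1/r_n=\infty$. We keep only those $n$ with $r_n\le n^2$, which preserves the divergence. Put $d_n=t_n^{-1/2}$, $a_n=r_nd_n$ and
\begin{align*}
A_n&=\{\Theta_{t_n}\le d_n\sqrt{r_n/n}\},\\
E_n&=A_n\cap\{G_s(a_n)\ge c_0\text{ for some integer }s\in(t_n,t_{n+1}]\}.
\end{align*}
By \eqref{theta}, $\P^*(A_n)\to1$. For any event $A$, \eqref{max} gives
\[
\P^*(A\mid\F_t)=\P[e^{Z_t-Z};A\mid\F_t]\ge e^{-1}\big(\P(A\mid\F_t)-C\Theta_t\big).
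\]
Apply this to the event in Lemma \ref{spike}. Note that $G_s(a_n)\ge c_0$ implies $\Theta_s\ge c_0a_n$, so the times $s>t_{n+1}$ are controlled by the maximal inequality and \eqref{theta}. On $A_n$ we get
\[
\P^*(E_n\mid\F_{t_n})\ge c(1\wedge G_{t_n}(a_n))-C\Theta_{t_n}-\frac{C(\Theta_{t_n}+Y_{t_n}(1))}{\sqrt K\,r_n},
\]
with $c,C$ independent of $K$. By \eqref{conc} and Proposition \ref{clock},
\[
r_nG_{t_n}(a_n)\ge G_{t_n}(d_n)=\tau_0Z+o_P(1).
\]
Also $r_n\Theta_{t_n}\to0$ and $Y_{t_n}(1)\to Z$. So $r_n\P^*(E_n\mid\F_{t_n})$ is bounded below once $K$ is large. By Lemma \ref{BC}(2) and the conditional Borel--Cantelli lemma, infinitely many $E_n$ occur a.s. on $\{Z>0\}$.

In Steps 3 and 4, $M$ is fixed, $n$ is large, $E_n$ occurs, and $s$ is an integer as in the definition of $E_n$.

{\bf Step 3.} We treat $Z-Z_t$. By \eqref{down}, a.s. for large $n$,
\[
\inf_{u\ge t_n}Z_u(d_n)\ge Z_{t_n}(d_n)-nd_n.
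\]
By \eqref{two}, on $A_n$ we have $Z_{t_n}-Z_{t_n}(d_n)=O(n\Theta_{t_n})=o(a_n)$. Again by \eqref{two}, $Z_s(a_n)-Z_s(a_n/2)\ge3c_1a_n$ for some constant $c_1>0$. As $a_n/2\ge d_n$, it follows that
\[
Z_s(a_n)\ge Z_{t_n}+M\Theta_{t_n}+2c_1a_n.
\]
By \eqref{down}, the event
\[
\{\sqrt t\,(Z-Z_t-M\Theta_t)\ge M\varrho(t)\text{ for some integer }t\ge M\}
\]
then has conditional probability at least $1-e^{-c_1}$ given $\F_s$. This holds for infinitely many $s$. By L\'evy's $0$--$1$ law the event occurs a.s. on $\{Z>0\}$.

{\bf Step 4.} We treat $Z_t-Z$. Choose $c_2\in(0,c_0]$ such that $Cc_2\le1/2$ for the constant in \eqref{max}. There is an $\F_s$-measurable $a'\ge a_n$ with $G_s(a')=c_2$. By \eqref{thetaas}, $G_s(s^{-1/4})<c_2$, so $a'\le s^{-1/4}$. Thus \eqref{two} gives $Z_s-Z_s(a')\gtrsim a'\log s$.

Given $\F_s$, we have $|Z-Z_s(a')|\le a'$ with probability at least $1/2$, and in that case $Z_s-Z\gtrsim a_n\log s$. Also $\Theta_s=o(a_n\log s)$ by \eqref{thetaas}. As in Step 3, the event
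\[
\{\sqrt t\,(Z_t-M\Theta_t-Z)\ge M\varrho(t)\log t\text{ for some integer }t\ge M\}
\]
occurs a.s. on $\{Z>0\}$. Since $M$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asm}]
By Theorem \ref{test}, \eqref{DZ} and \eqref{thetaas},
\[
D_t-Z=\Lambda_t+o\big(t^{-1/2}(\log t)^3\big)\quad\text{a.s.}
\]
This also holds on $\{Z=0\}$, since Step 1 above did not use survival. So we may replace $D_t-Z$ by $\Lambda_t\ge0$. Part (2) now follows from Lemma \ref{bias}, Lemma \ref{BC}(2) and \eqref{equiv}. The necessity in (1) follows from Lemma \ref{bias} and \eqref{equiv}.

For the sufficiency in (1), put $p=2\gamma$ and suppose that $b(x)=o(x^{1-p})$. On $[0,\infty)$ we have $w\kappa^p\gtrsim e^{-x}(1+x)^{1-p}$. Hence $\Lambda_t\le\delta Y_t(\kappa^p)+C_\delta\Theta_t$ for every $\delta>0$, and it is enough to show that
\begin{equation}\label{frac}
Y_t(\kappa^p)=O(t^{-p/2})\quad\text{a.s.}
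\end{equation}

Let $N=2^n$, $\eta=N^{-2/5}$ and $F=(\kappa\wedge\eta)^p$. Then $\kappa^p\le F+\eta^{p-1}\kappa$. By \eqref{thetaas}, $\eta^{p-1}Y_t(\kappa)=o(N^{-p/2})$ uniformly on $[N,2N]$. Divide $[N,2N]$ by points $s_i$ into $O(N^{1/5})$ intervals of length at most $\eta^{-2}$. Consider the $\P^*$-martingales
\[
M^i_t=Y_t(Q_{s_i-t}F),\qquad N/2\le t\le s_i.
\]
By \eqref{speed}, $Q_rF\gtrsim F$ for $r\le\eta^{-2}$. So $Y_t(F)\lesssim M^i_t$ on $[s_{i-1},s_i]$. By H\"older's inequality and \eqref{theta},
\[
M^i_{N/2}\le Y_{N/2}(1)^{1-p}\,\P^*[\Theta_{s_i}\mid\F_{N/2}]^p=O(N^{-p/2})
\]
a.s., uniformly in $i$. Doob's inequality, \eqref{var} and \eqref{theta} give
\[
\sum_i\P^*\Big(\sup_t|M^i_t-M^i_{N/2}|>N^{-p/2}\Big)\lesssim N^{1/5}N^p\eta^{2p}N^{-1/2}\le N^{-1/10}.
\]
This is summable over $N=2^n$, which proves \eqref{frac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Put $a=t^{-1/2}$, $y=\frac12\log t$ and $\Lambda_t'=X_t(e^{-x}\hat b(x-y))$. Then $Z_t(a)=D_t-yW_t-\Lambda'_t$, and hence
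\[
\Delta_t=\frac{Z-Z_t(a)}a-y(\sqrt tW_t-\tau_0Z)-\sqrt t\Lambda'_t.
\]
Since $d(t)/a\to\tau_0$, the proof of Theorem \ref{univ}(2) shows that the first term converges to $S_{\tau_0Z}$, jointly with $Z$. By Theorem \ref{SH} and $b\ge1$, the second term is $o_P(b(\sqrt t))$. By \eqref{left}, the region $x\le2y$ contributes $o_P(t^{-1/2})$ to each of $W_t$, $\Lambda_t$ and $\Lambda'_t$.

If $(L_3)$ holds, then $b$ is bounded and $\hat b(\infty)=c_\psi$ is finite. So $\sqrt t\Lambda'_t\to c_\psi\tau_0Z$ in probability, and the first assertion follows.

If $(L_3)$ fails, then $b(\infty)=\infty$. For $x\ge2y$, concavity gives $\hat b(x-y)\ge b(x)/2-C$. Therefore
\[
\Delta_t\le o_P(b(\sqrt t))-\tfrac12\sqrt t\Lambda_t,
\]
and Lemma \ref{bias} gives the second assertion.
\end{proof}

\section{Appendix}

Without a rate, the following result is due to \cite{AS} in case (B), and to \cite{HRS1} in case (S) under a growth condition on $\psi$. A polynomial rate in case (B) under $(L_3)$ is proved in \cite{MP}. We need a rate under $(L_2)$ alone. The proof uses only Section 2 and the elementary properties of $b$.

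\begin{thm}\label{SH}
Assume $(L_2)$, and put $\delta_t=(t^{-1/8}+b(\sqrt t)/\sqrt t)^{1/3}$. Then
\[
\sqrt tW_t=\tau_0Z+O_P(\delta_t).
\]
\end{thm}

\begin{proof}
Start $\xi$ at $0$, and let $R$ be the three-dimensional Bessel process from $0$ driven by the same Brownian motion. Put $M=\sup_{s\le t}\xi_s$ and $I=-\inf_{s\ge0}\xi_s$. The scale density of $\xi$ is $v^{-2}$. It is integrable at $+\infty$ and $v\le\lambda^*e^x$, so $I$ has an exponential tail. We have
\[
x-b(x^+)\le v(x)\le1/\kappa(x)\le1/\kappa(0)+x^+.
\]
Looking at the sign of $(\xi-R)'=\kappa(\xi)-1/R$, we conclude that
\[
-I-1/\kappa(0)\le\xi_s-R_s\le b(M),\qquad s\le t.
\]
Since $b(x)=o(x)$, this gives $M\le2\sup_{s\le t}R_s+C$. Also $|v(x)-x|\lesssim b(x^+)+x^-$. By the concavity of $b$, for $t\ge1$,
\begin{equation}\label{bes}
\Pi_0|\xi_t|\lesssim\sqrt t,\qquad\Pi_0|v(\xi_t)-R_t|\lesssim b(\sqrt t).
\end{equation}

Let $t$ be large. Write $\delta=\delta_t$, $s=\sqrt t$, $F=(\delta\vee(v/\sqrt t))^{-1}$ and $\bar F=Q_tF(0)$. The function $F$ is bounded by $1/\delta$ and has Lipschitz constant $\delta^{-2}t^{-1/2}$. The same is true of $Q_{t-s}F$, because $\kappa$ is non-increasing, so that two solutions driven by the same noise do not move apart. Using Lemmas \ref{spine} and \ref{brown} and \eqref{bes}, we get
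\begin{align*}
\P^*|\sqrt tY_t(1/v)-Y_t(F)|&\lesssim\delta+t^{-1/6},\\
\P^*|Y_t(F)-Y_s(Q_{t-s}F)|&\le\delta^{-1}(\P^*\Theta_s)^{1/2}\lesssim\delta^{-1}t^{-1/8},\\
\P^*|Y_s(Q_{t-s}F)-\bar FY_s(1)|&\lesssim\delta^{-2}t^{-1/2}\Pi_0|\xi_s|\lesssim\delta^{-2}t^{-1/4},\\
\bar F\,\P^*|Y_s(1)-Z|&\le\delta^{-1}(\P^*\Theta_s)^{1/2}\lesssim\delta^{-1}t^{-1/8},\\
|\bar F-\tau_0|&\lesssim\delta+\delta^{-2}b(\sqrt t)/\sqrt t.
\end{align*}
The last line uses $E(1/R_1)=\tau_0$. Every right-hand side is $O(\delta)$.

In case (S), $Y_t(1/v)=W_t$. In case (B), the difference is $X_t(Je^{-x}\Phi)$, whose $\P^*$-mean is $O(t^{-2/3})$ by \eqref{local} and \eqref{left}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clock}]
By \eqref{conc} and monotonicity, any $a=a(t)$ for which $G_t(a)\to Z$ in probability satisfies $a(t)\sim d(t)$.

Under $(L_2)$ take $a=\tau_0/\sqrt t$. Since $h'\uparrow1$, \eqref{left} and Theorem \ref{SH} give
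\[
G_t(a)=a^{-1}X_t\big(e^{-x}h'(x+\log a)\big)\to Z.
\]

In the second case, $\eps(x)\sim Ax^{-p}$. We know that $k\ge\sqrt{2\eps}$ and $(1/k)'=1-2\eps/k^2$. Fix $\eta\in(0,1)$ and let $\ell(x)=(1-\eta)x^{p/2}/\sqrt{2A}$. For large $x$ with $1/k\le\ell$, the derivative $(1/k)'$ exceeds a positive constant, whereas $\ell'\to0$. So $1/k\ge\ell$ eventually. Thus
\[
\kappa(x)\sim k(x)\sim\sqrt{2A}\,x^{-p/2}.
\]
Put $L=((1+p/2)\sqrt{2A}\,t)^{2/(2+p)}$ and $M=\sqrt t\log t=o(L)$. On $\{\sup_{s\le t}|B_s|\le M\}$, the function $z=\xi-B$ satisfies $\kappa(z+M)\le z'\le\kappa(z-M)$ on $[0,t]$. Integrating gives $\xi_t=(1+o(1))L$ uniformly on this event. Hence there are intervals $I_t=[(1-o(1))L,(1+o(1))L]$ with $\Pi_0(\xi_t\notin I_t)=o(1/t)$.

Take $a=k(L)$. Since $k(L/2)\log a\to0$, \eqref{ric} gives $f_a\sim f/a\sim w$ uniformly on $I_t$. So $X_t(f_a;I_t)\to Z$ in probability. Off $I_t$ we use $f_a\le f/a$, together with \eqref{local} on $(-\infty,0]$ and $f\lesssim w$ on $[0,\infty)$. This gives $\P^*X_t(f_a;I_t^c)\lesssim1/(at)\to0$. Therefore $d(t)\sim k(L)$, which is the stated formula.
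\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} E. A\"id\'ekon and Z. Shi, The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42 (2014).
\bibitem{A} S. Asmussen, Convergence rates for branching processes. \emph{Ann. Probab.} 4 (1976).
\bibitem{AH} S. Asmussen and H. Hering, \emph{Branching Processes}. Birkh\"auser, 1983.
\bibitem{BCF} J. Berestycki, L. Chataignier and G. Flath, Almost sure path localisation for the derivative martingale of branching Brownian motion. arXiv:2608.06263.
\bibitem{BK} J. D. Biggins and A. E. Kyprianou, Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} 25 (1997).
\bibitem{BIM} D. Buraczewski, A. Iksanov and B. Mallein, On the derivative martingale in a branching random walk. \emph{Ann. Probab.} 49 (2021).
\bibitem{C} J. Chover, A law of the iterated logarithm for stable summands. \emph{Proc. Amer. Math. Soc.} 17 (1966).
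\bibitem{EKW} M. Eckhoff, A. E. Kyprianou and M. Winkel, Spines, skeletons and the strong law of large numbers for superdiffusions. \emph{Ann. Probab.} 43 (2015).
\bibitem{HRS1} H. Hou, Y.-X. Ren and R. Song, The Seneta--Heyde scaling for supercritical super-Brownian motion. arXiv:2109.04594.
\bibitem{HRS2} H. Hou, Y.-X. Ren and R. Song, 1-stable fluctuation of the derivative martingale of branching random walk. arXiv:2311.16407.
\bibitem{Hu} Y. Hu, The almost sure limits of the minimal position and the additive martingale in a branching random walk. arXiv:1211.5309.
\bibitem{IM} A. Iksanov and M. Meiners, Exponential rate of almost sure convergence of intrinsic martingales in supercritical branching random walks. \emph{J. Appl. Probab.} 47 (2010).
\bibitem{K} A. E. Kyprianou, Travelling wave solutions to the K-P-P equation: alternatives to Simon Harris' probabilistic analysis. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004).
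\bibitem{KLMR} A. E. Kyprianou, R.-L. Liu, A. Murillo-Salas and Y.-X. Ren, Supercritical super-Brownian motion with a general branching mechanism and travelling waves. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012).
\bibitem{LS} S. P. Lalley and T. Sellke, A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987).
\bibitem{LRS} R. Liu, Y.-X. Ren and R. Song, Convergence rate for a class of supercritical superprocesses. arXiv:2107.07097.
\bibitem{MP} P. Maillard and M. Pain, 1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale. \emph{Ann. Probab.} 47 (2019).
\bibitem{N} J. Neveu, Multiplicative martingales for spatial branching processes. In \emph{Seminar on Stochastic Processes, 1987}. Birkh\"auser, 1988.
\bibitem{U} K. Uchiyama, The behavior of solutions of some non-linear diffusion equations for large time. \emph{J. Math. Kyoto Univ.} 18 (1978).
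\bibitem{Y} T. Yang, Fluctuations of the additive martingales related to super-Brownian motion. arXiv:2403.19239.
\bibitem{YR} T. Yang and Y.-X. Ren, Limit theorem for derivative martingale at criticality w.r.t. branching Brownian motion. \emph{Statist. Probab. Lett.} 81 (2011).
\end{thebibliography}
\end{document}
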